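\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\let\epsilon\varepsilon
\newcommand\one{\mathbf 1}
\newcommand\bE{\mathbb E}
\newcommand\bP{\mathbb P}
\newcommand\bR{\mathbb R}
\newcommand\bD{\mathbb D}
\newcommand\PP{\mathbf P}
\newcommand\EE{\mathbf E}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\tphi{\tilde\phi}
\newcommand\bphi{\bar\phi}
\newcommand\btau{\bar\tau}
\newcommand\bg{\mathbf g}
\newcommand\ba{\mathbf a}
\newcommand\pol{\mathrm p}
\newcommand\exc{\mathrm e}
\newcommand\osc{\operatorname{osc}}
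\newcommand\dto{\stackrel{d}{\to}}

\begin{document}

\title[Functional stable laws for random dynamical systems]{Functional stable laws for random dynamical systems with a pole at an arbitrary point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Birkhoff sums of $\phi(x)=|x-x_0|^{-1/\alpha}$ along iid compositions of finitely many interval maps. The maps are either piecewise $C^2$ and expanding, with no mixing hypothesis, or intermittent, with at least one parameter less than $1$. For every $\alpha\in(0,2)$ and every $x_0$ in the support of an ergodic absolutely continuous stationary measure, we prove quenched convergence of the finite-dimensional distributions to those of an explicit, nondegenerate stable L\'evy process. The scaling and centering do not depend on the realization. We determine exactly when the convergence holds in the $J_1$ topology. It always holds in the $M_1$ topology, apart from one critical configuration of the intermittent family, where we prove that it fails. This removes the genericity, mixing and parameter restrictions from the theorems of Aimino, Nicol and T\"or\"ok.
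\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the observable $\phi(x)=|x-x_0|^{-1/\alpha}$, $0<\alpha<2$, summed along random orbits in $[0,1]$. At each step one of finitely many maps is chosen independently. The maps are either all uniformly expanding, or all of the intermittent form
\begin{equation}\label{eq:lsv}
T_\gamma(x)=\begin{cases}x(1+(2x)^\gamma),&0\le x<\frac12,\\ 2x-1,&\frac12\le x\le1,\end{cases}
\end{equation}
of Liverani, Saussol and Vaienti \cite{LSV}. We ask whether, for almost every fixed sequence of maps, the sums converge to a stable L\'evy process under a normalization that does not depend on the sequence.

For a single map, two mechanisms are known to produce such limits.

\smallskip
\noindent{\bf (1) Long stays near a neutral point.} For H\"older observables of $T_\gamma$ with $\frac12<\gamma<1$, Gou\"ezel \cite{G04} obtained stable laws of index $1/\gamma$. Melbourne and Zweim\"uller \cite{MZ} proved the functional version in the $M_1$ topology.

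\smallskip
\noindent{\bf (2) Close visits to a pole.} Gou\"ezel \cite{G08} treated $x^{-1/\alpha}$ for the doubling map. Tyran-Kami\'nska \cite{TK} gave point process criteria for $J_1$ convergence. Freitas, Freitas and Todd \cite{FFT} proved functional theorems which allow periodic poles, with applications to expanding and intermittent maps for $\alpha<1$.

\smallskip
The interaction of the two mechanisms for a single map $T_\gamma$ was studied by Chen, Nicol and T\"or\"ok \cite{CNT} and by Nicol, Singh and T\"or\"ok \cite{NST}. Together these papers give non-functional stable laws for all but some boundary values of the parameters.

For random compositions the closest work is that of Aimino, Nicol and T\"or\"ok \cite{ANT}. For expanding maps they assume uniform exponential decay (Dec) and a uniform lower bound (Min) for the transfer operator cocycle. They prove quenched $J_1$ convergence at non-recurrent points whose orbits avoid the discontinuities when $\alpha<1$, and at Lebesgue almost every $x_0$ when $\alpha\ge1$. For intermittent maps they prove a non-functional stable law at almost every $x_0$, provided that $\alpha<1$ and all parameters are below $\frac13$. Quenched laws for clusters of visits to small sets can be found in \cite{AHV,AFGV,Wang}. Annealed limit theorems for regular observables of random intermittent maps, in which the smallest parameter dominates, are in \cite{BB,BQT}.

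We settle the question in both settings of \cite{ANT}, for every $\alpha$ and every $x_0$. Conditions (Dec) and (Min) are not needed. For intermittent maps it is enough that one parameter be less than $1$. We identify the limit and give necessary and sufficient conditions for $J_1$ and for $M_1$ convergence. For a single intermittent map this yields functional versions of the results of \cite{CNT,NST} on \eqref{eq:lsv}, with the boundary values included. Independence of the choices and finiteness of the family are both used in the proofs.

The method is to cut the orbit into blocks, at the ends of which its conditional law is uniform on a fixed interval. This is the splitting technique of Nummelin \cite{Num}, used in dynamics by Zweim\"uller \cite{Zw} and Korepanov \cite{Kor}. We combine it with standard pairs and a growth lemma, as in \cite{CD}. Two observations make it effective here. First, we regenerate only well inside a long interval, so that a close visit to $x_0$ and the returns that it forces fall in one block. This replaces all estimates on short returns. Second, the conditional probabilities of large blocks, summed along the orbit, concentrate at their annealed value when the index is below $2$. Thus only annealed tails have to be computed. The passage from blocks to orbits follows \cite{MZ}. The constant in the limit is a cluster index in the sense of Mikosch and Wintenberger \cite{MW}, and the telescoping that produces it is familiar from that theory.

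Section 2 states the results and Section 3 recalls the probability we need. The blocks are built in Section 4 and their sums are estimated in Section 5. Section 6 proves the quenched Poisson limit, and Section 7 proves the main theorems. Section 8 gives the annealed versions. The Appendix deals with the initial measure.

\section{Main Results}

Let $\cS$ be a finite set indexing maps $T_i:[0,1]\to[0,1]$ and probabilities $p_i>0$. Let $\bP$ be the product measure on $\Omega=\cS^{\{0,1,\dots\}}$, let $\sigma$ be the shift, and put $T_\omega^k=T_{\omega_{k-1}}\circ\dots\circ T_{\omega_0}$. Lebesgue measure is $m$, and $m_I$ is its normalized restriction to an interval $I$. A probability $\nu$ is \emph{stationary} if $\nu=\sum_i p_i(T_i)_*\nu$. It is \emph{ergodic} if $\bP\times\nu$ is ergodic for $(\omega,x)\mapsto(\sigma\omega,T_{\omega_0}x)$. We take an ergodic stationary $\nu=h\,dm$ and
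\[
\phi(x)=|x-x_0|^{-1/\alpha},\qquad \alpha\in(0,2),\quad x_0\in[0,1].
\]

To allow for discontinuities, we give each point $x$ two \emph{sides} $x^-$ and $x^+$, omitting $0^-$ and $1^+$. Piecewise monotone maps act on sides. The value of a function at a side is its one-sided limit. Lemma~\ref{lem:stationary} shows that $h$ has such limits wherever we use them.

Each theorem below specifies an \emph{index} $\beta\in(0,2)$ and a \emph{weight} $a$, which is a real function on sides with finite support.

\begin{defin}[scaling and centering constants]\label{def:constants}
Put $b_n=n^{1/\beta}$ and
\[
c_n=\begin{cases}0,&\beta<1,\\ n\int\min(\phi,n)\,d\nu,&\beta=1,\\ n\int\phi\,d\nu,&\beta>1,\end{cases}
\qquad
X_n^\omega(t)=\frac1{b_n}\Big[\sum_{j=0}^{\lfloor nt\rfloor-1}\phi\circ T_\omega^j-tc_n\Big].
\]
\end{defin}

\begin{defin}[limit process]\label{def:limit}
Write $y_\pm=\max(\pm y,0)$ and set
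\[
W_z(\omega)=\sum_{k\ge1}\frac{a(T_\omega^kz)}{|(T_\omega^k)'(z)|^{1/\beta}},\qquad
C_\pm=\sum_{z:\,a(z)\ne0}h(z)\,\bE\big[(a(z)+W_z)_\pm^\beta-(W_z)_\pm^\beta\big].
\]
Let $\Pi(dx)=\beta(C_+\one_{x>0}+C_-\one_{x<0})|x|^{-\beta-1}dx$. The stable L\'evy process $L$ is defined by
\[
\log E e^{i\vartheta L(1)}=\begin{cases}
\int(e^{i\vartheta x}-1)\,\Pi(dx),&\beta<1,\\
i\vartheta D+\int(e^{i\vartheta x}-1-i\vartheta\min(x,1))\,\Pi(dx),&\beta=1,\\
\int(e^{i\vartheta x}-1-i\vartheta x)\,\Pi(dx),&\beta>1.
\end{cases}
\]
When $\beta=1$ we will always have $a\ge0$, and
\[
D=\sum_{z:\,a(z)\neq0}h(z)\,\bE\big[a(z)\log a(z)+W_z\log W_z-(a(z)+W_z)\log(a(z)+W_z)\big].
\]
\end{defin}

\begin{defin}
The point $x_0$ is \emph{non-returning} if, for each side $z$ of $x_0$ with $h(z)>0$, none of the sides $T_\omega^kz$, $k\ge1$, $\omega\in\Omega$, is a side of $x_0$.
\end{defin}

In our two settings all but countably many points are non-returning.

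\subsection{Random uniformly expanding maps}

Suppose that each $T_i$ has a finite partition into intervals, on the closure of each of which it extends to a $C^2$ map with $|T_i'|>1$. We assume nothing else.

\begin{thm}\label{thm:expanding}
Let $\nu$ be any ergodic absolutely continuous stationary probability, let $x_0$ be any point of its support, and let $\alpha\in(0,2)$. Put $\beta=\alpha$, and let $a$ be $1$ on the sides of $x_0$ and $0$ elsewhere. Then $C_+>0=C_-$. For $\bP$-a.e.\ $\omega$, under every probability $\mu\ll\nu$,
\[
X_n^\omega\dto L\quad\text{in }\bD[0,\infty)\text{ with the $M_1$ topology.}
\]
The convergence holds in the $J_1$ topology if and only if $x_0$ is non-returning. If $\nu$ is the only absolutely continuous stationary probability, the same is true under every $\mu\ll m$.
\end{thm}

\begin{rem}
The exceptional set of $\omega$ does not depend on $\mu$. Condition (Dec) makes $\nu$ unique, so the sample measures of \cite{ANT} are covered. For non-returning $x_0$ we have $C_+=h(x_0^-)+h(x_0^+)$ and $D=0$, and $L$ is the limit for independent copies of $\phi$. The normalization in \cite{ANT} differs from ours asymptotically by a constant factor and, if $\alpha=1$, a constant drift.
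\end{rem}

\begin{exmp}
Let $T_ix=\lambda_ix \bmod 1$ with integers $\lambda_i\ge2$, and let $\nu=m$. Every irrational $x_0$ gives $J_1$ convergence. For $x_0=0$ we have $W=\lambda_{\omega_0}^{-1/\alpha}(1+W\circ\sigma)$, hence $C_+=(1-\sum_i p_i/\lambda_i)\,\bE(1+W)^\alpha$. For the doubling map alone this is $(2^{1/\alpha}-1)^{-\alpha}$, in agreement with \cite{G08}.
\end{exmp}

\subsection{Random intermittent maps}

Now let $T_i=T_{\gamma_i}$ be given by \eqref{eq:lsv}, with $\gamma_i\in(0,\infty)$. Put
\[
\gamma=\min_i\gamma_i,\qquad p=\sum_{i:\,\gamma_i=\gamma}p_i,
\]
and assume $\gamma<1$. There is then a unique absolutely continuous stationary probability $\nu$, and $\inf h>0$ (see Lemma~\ref{lem:stationary}). When $x_0>0$ and $\alpha>1$, let $\Delta=\phi(0)-\int\phi\,d\nu$.

The weight is a sum $a=a^\pol+a^\exc$. The pole part $a^\pol$ vanishes off the sides of $x_0$. The excursion part $a^\exc$ vanishes off $\frac12^+$, the side through which orbits arrive near $0$. Their values and the index are as follows.
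\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l|c|c|c}
&\text{parameters}&\beta&a^\pol(x_0^\pm)&a^\exc(\frac12^+)\\ \hline
\text{(i)}&x_0>0,\text{ and }\alpha\gamma<1\text{ or }\Delta=0&\alpha&1&0\\
\text{(ii)}&x_0>0,\ \alpha\gamma=1,\ \Delta\ne0&\alpha&1&\Delta/(p\gamma4^\gamma)\\
\text{(iii)}&x_0>0,\ \alpha\gamma>1,\ \Delta\ne0&1/\gamma&0&\Delta/(p\gamma4^\gamma)\\
\text{(iv)}&x_0=0&(\frac1\alpha+\gamma)^{-1}&0&\beta/(p2^{\gamma+1/\beta})
\end{array}
\]
In case (iv) with $\beta=1$, we truncate whole excursions. That is, we replace the centering in Definition~\ref{def:constants} by the deterministic sequence
\begin{equation}\label{eq:special}
c_n=n\int_{[1/4,1]}\bE\min\Big(\sum_{j<R_\omega(x)}\phi(T_\omega^jx),\,n\Big)\,\nu(dx),
\end{equation}
where $R_\omega$ is the first return time to $[\frac14,1]$.

\begin{thm}\label{thm:intermittent}
Let $\gamma<1$, $\alpha\in(0,2)$ and $x_0\in[0,1]$. Then $C_++C_->0$, and for $\bP$-a.e.\ $\omega$ the following hold under every probability $\mu\ll m$.
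\begin{enumerate}[(a)]
\item The finite-dimensional distributions of $X_n^\omega$ converge to those of $L$.
\item $X_n^\omega\dto L$ in the $M_1$ topology, unless
\begin{equation}\label{eq:exception}
x_0>0,\quad\alpha\gamma=1,\quad\Delta<0,\quad\text{and}\quad T_\omega^kx_0=\tfrac12\text{ for some }k\ge0,\ \omega\in\Omega.
\end{equation}
If \eqref{eq:exception} holds, there is no convergence in $M_1$.
\item $X_n^\omega\dto L$ in the $J_1$ topology if and only if we are in case (i) and $x_0$ is non-returning.
\end{enumerate}
\end{thm}

\begin{rem}
The exception does occur. If $x_0=\frac12$ and $\alpha\gamma=1$, then $\phi(0)=\min\phi$, so $\Delta<0$. A close visit to the right of the pole makes the sum jump up. The ensuing stay near $0$ brings it down by a comparable amount in time $o(n)$. Overshoots of this kind also obstruct $M_1$ convergence in \cite{MV,FFT}.
\end{rem}

In the expanding case we put $a^\pol=a$ and $a^\exc=0$, and we prove the two theorems together. The letters $c,C$ denote positive constants that do not depend on $\omega$ or $n$.

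\section{Probabilistic tools}

\subsection{Poisson point processes and L\'evy processes}

Let $\chi_\epsilon(x)=\max(-\epsilon,\min(x,\epsilon))$. We use the standard criterion of \cite{DR}, \cite[Section 7.2]{Res} and \cite{TK} in the following form.

\begin{prop}\label{prop:criterion}
Let $\Pi'$ be an atomless L\'evy measure, let $Z_{n,k}$ be real random variables, and let $\mu_n(\epsilon)$ be constants, for rational $\epsilon\in(0,1]$. Suppose that:
\begin{enumerate}[(a)]
\item $\sum_{k\geq1}\delta_{(k/n,Z_{n,k})}$ converges in distribution, on $[0,\infty)\times([-\infty,\infty]\setminus\{0\})$, to the Poisson process of intensity $m\times\Pi'$;
\item $n(\mu_n(1)-\mu_n(\epsilon))\to\int(\chi_1-\chi_\epsilon)\,d\Pi'$;
\item for all $\ell,\eta>0$,
\[
\lim_{\epsilon\to0}\limsup_{n\to\infty}P\Big(\max_{l\le\ell n}\Big|\sum_{k\le l}(\chi_\epsilon(Z_{n,k})-\mu_n(\epsilon))\Big|>\eta\Big)=0.
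\]
\end{enumerate}
Then $\sum_{k\le nt}(Z_{n,k}-\mu_n(1))$ converges in $J_1$ to the L\'evy process with exponent $\int(e^{i\vartheta x}-1-i\vartheta\chi_1(x))\,\Pi'(dx)$.
\end{prop}

No stationarity is required. Indeed, by (a) the partial sums of $Z_{n,k}-\chi_\epsilon(Z_{n,k})$ converge to a compound Poisson process. Compensated by the limit in (b), these processes tend to the stated one as $\epsilon\to0$, and (c) controls the remainder.

\subsection{Modes of convergence}

We refer to \cite{Whitt} for the Skorokhod topologies. Composition $(f,\lambda)\mapsto f\circ\lambda$, with $\lambda$ nondecreasing, is $J_1$-continuous at pairs where $\lambda$ is continuous and strictly increasing \cite[Theorem 13.2.2]{Whitt}.

Put $w_{J_1}(b,b',b'')=\min(|b'-b|,|b''-b'|)$, and let $w_{M_1}(b,b',b'')$ be the distance from $b'$ to the segment joining $b$ and $b''$. For $\cT\in\{J_1,M_1\}$ let
\[
\osc_\cT(f;\eta,\ell)=\sup\{w_\cT(f(t),f(t'),f(t'')):0\le t\le t'\le t''\le\min(t+\eta,\ell)\}.
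\]
If processes $X_n$ converge in distribution in $\cT$, then by \cite{Sko}
\begin{equation}\label{eq:necessary}
\lim_{\eta\to0}\limsup_{n\to\infty}P(\osc_\cT(X_n;\eta,\ell)>c)=0\qquad\text{for all }c,\ell>0.
\end{equation}

\section{A regeneration approach to random dynamical systems}

\subsection{The induced maps}

In the expanding case let $\Lambda=[0,1]$ and $\Sigma=\{x_0\}$. In the intermittent case let $\Lambda=[u,1]$ and $\Sigma=\{0,\frac12,x_0\}$, where $0<u\le\frac14$, and $u\le x_0/2$ if $x_0>0$. Put $d(x)=\operatorname{dist}(x,\Sigma)$.

Let $R_\omega$ be the first return time to $\Lambda$ and $F_\omega=T_\omega^{R_\omega}$. Let $F_\omega^k$ be the $k$-th return map. A \emph{$1$-cylinder} of $\omega$ is a maximal open interval in $\Lambda\setminus\Sigma$ which lies in one partition interval of $T_{\omega_0}$ and on which $R_\omega$ is constant. The $k$-cylinders are obtained by pulling back. The $1$-cylinders with return time $j$, and the branches on them, depend only on $\omega_0,\dots,\omega_{j-1}$, and there are finitely many.

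\begin{lem}\label{lem:induced}
There are $\lambda>1$, $A_0\geq1$ and $\delta_k>0$ such that, on every $k$-cylinder $U$ of every $\omega$,
\[
|(F_\omega^k)'|\ge\lambda^k,\qquad |(F_\omega^k)''|\le A_0|(F_\omega^k)'|^2,\qquad |F_\omega^kU|\ge\delta_k.
\]
\end{lem}

\begin{proof}
We have $|T_i'|\ge\lambda>1$ on $\Lambda$ and $|T_i'|\ge1$ everywhere, which gives the first bound. Write $\mathcal Nf=f''/(f')^2$. Since
\[
\mathcal N(T\circ f)=(\mathcal NT)\circ f+\mathcal Nf/(T'\circ f),
\]
it suffices to prove the second bound for $k=1$. The lemma is now clear in the expanding case.

For the left branch $T$ of $T_{\gamma_i}$, with $v=(2x)^{\gamma_i}$,
\[
0\le\mathcal NT=\frac{\gamma_i(1+\gamma_i)v}{x(T')^2}\le\frac{\gamma_i(1+\gamma_i)v}{x(1+v)T'}=(1+\gamma_i)\Big(\frac1T-\frac1{xT'}\Big).
\]
By induction $0\le\mathcal Nf\le(1+\max_i\gamma_i)/f$ for every composition $f$ of left branches. The right branch is affine, so $|\mathcal NF_\omega|\le(1+\max_i\gamma_i)/u$.

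Finally, the images of $k$-cylinders, over all $\omega$, form a finite family. Before cutting at $x_0$, a branch with return time greater than $1$ has image $(u,T_iu)$ for some $i$. Also, the return time of a given point other than $\frac12$ is bounded uniformly in $\omega$, so only finitely many branches are defined at that point. Applied to $x_0$, this proves the claim for $k=1$. Applied to the endpoints of the images of $k$-cylinders, it gives the induction step.
\end{proof}

\begin{lem}\label{lem:excursion}
In the intermittent case, for $y\in(0,u)$ let $\cE=\min\{j:T_\omega^jy\ge u\}$. There is a random variable $K_0(\omega)$ with all moments finite such that, for all such $y$,
\[
\cE\le K_0\,y^{-\gamma},\qquad\sum_{j<\cE}T_\omega^jy\le K_0\,y^{-\gamma/2}.
\]
For each $b\ge0$ and a.e.\ $\omega$,
\[
\sum_{j<\cE}(T_\omega^jy)^{-b}\sim\frac{y^{-b-\gamma}}{p2^\gamma(b+\gamma)}\qquad\text{as }y\to0.
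\]
\end{lem}

\begin{proof}
Let $v_j=(T_\omega^jy)^{-\gamma}$. Let $n_1<n_2<\cdots$ be the times at which the parameter $\gamma$ is used, and $n_0=-1$. For $j<\cE$ the difference $v_j-v_{j+1}$ is positive. At the times $n_i$ it is at least $c$, and tends to $\gamma2^\gamma$ as $v_j\to\infty$. At other times it tends to $0$ as $v_j\to\infty$.

If $l$ of the times $n_1,n_2,\dots$ precede $\cE$, then $l\le v_0/c$ and $\cE\le n_{l+1}\le Cv_0\sup_{i\geq1}n_i/i$. For $n_{i-1}<j\le n_i$ and $j<\cE$ we have $v_j\ge1+c(l+1-i)$. Since $1/\gamma>1$,
\[
\sum_{j<\cE}v_j^{-1/\gamma}\le C\max_{i\le l+1}(n_i-n_{i-1})\le Cv_0^{1/2}\sup_{i\geq1}\frac{n_i-n_{i-1}}{\sqrt i}.
\]
The gaps are iid geometric. The first supremum has all moments by the maximal ergodic inequality, and the second by a union bound.

Fix $\epsilon>0$ and put $\kappa_0=p\gamma2^\gamma$. By the strong law, $v_j=v_0-\kappa_0j+o(v_0)$ uniformly until $v_j$ falls below $\epsilon v_0$. At most $\epsilon v_0/c$ of the times $n_i$ then remain before $\cE$, hence at most $C\epsilon v_0+o(v_0)$ steps. Each contributes at most $v_0^{b/\gamma}$. Letting $\epsilon\to0$, we find that $\sum_{j<\cE}v_j^{b/\gamma}$ is asymptotic to $v_0^{1+b/\gamma}\int_0^{1/\kappa_0}(1-\kappa_0s)^{b/\gamma}ds$, which is the stated expression.
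\end{proof}

Put $\kappa=1/\gamma$ in the intermittent case and $\kappa=2$ in the expanding case. Then $\kappa>1$ and, after enlarging $K_0$,
\begin{equation}\label{eq:R}
R_\omega(x)\le K_0(\omega)\,d(x)^{-1/\kappa},\qquad x\in\Lambda.
\end{equation}
In the expanding case $K_0$ is a constant.

\subsection{A chain of densities}

Let $A=4A_0$. Choose an integer $r$ with $6e^{2A}\lambda^{-r}\le\frac12$, and put $B=3e^A/\delta_r$ and $\delta=1/(24B)$. The intervals $(i\delta,(i+1)\delta)$ contained in $\Lambda$ are called \emph{grid intervals}.

Fix $\omega$. We define random pairs $(I_k,\rho_k)$, each an open interval in $\Lambda$ with a probability density on it, and clock times $s_k$. Start from any interval $I_0$ with its uniform density, and $s_0=0$. Step $k\geq1$ has two parts.
\begin{enumerate}[(1)]
\item Choose a $1$-cylinder $U$ of $\sigma^{s_{k-1}}\omega$ with probability $\int_U\rho_{k-1}$. Add its return time to $s_{k-1}$ to get $s_k$. Push the normalized restriction of $\rho_{k-1}$ to $U$ forward by the return map, and call the resulting pair $(I,\rho)$.
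\item If $r\nmid k$ or $|I|<4\delta$, put $(I_k,\rho_k)=(I,\rho)$. Otherwise let $\widehat Y\subset I$ be the leftmost open interval made up of three consecutive grid intervals. Let $Y$ be the middle one and $c_Y=\frac12\inf_Y\rho$. Split $\rho$ into $c_Y\one_Y$, $(\rho-c_Y)\one_Y$, and its restrictions to the two components of $I\setminus\overline Y$. Choose one of the four parts with probability equal to its mass, and normalize it to get $(I_k,\rho_k)$.
\end{enumerate}
If $c_Y\one_Y$ is chosen, we say that the chain \emph{regenerates on $Y$}.

A \emph{history} $w$ of length $k$ records these choices and the word $\omega_0\dots\omega_{s_k-1}$. Its probability is the same for all $\omega$ beginning with that word. Let $\mu_w$ be this probability times the pull-back of $\rho_k\,dm$ to $I_0$ along the chosen branches. For fixed $\omega$, the measure $\mu_w$ is the sum of $\mu_{w'}$ over the one-step continuations $w'$ of $w$. We can therefore realize the chain by picking $x$ with law $m_{I_0}$ and passing from $w$ to $w'$ with probability $(d\mu_{w'}/d\mu_w)(x)$. Denote the joint law by $\PP_\omega$. Let $\PP=\bP(d\omega)\PP_\omega$ be the annealed law, and write $\xi_j=T_\omega^jx$.

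Let $\cG_k$ be generated by the history of length $k$. The construction has two basic properties. Under $\PP_\omega$, the conditional density of $\xi_{s_k}$ given $\cG_k$ is $\rho_k$. Under $\PP$, the sequence $\sigma^{s_k}\omega$ has law $\bP$ and is independent of $\cG_k$. In particular, the pairs at steps $0,r,2r,\dots$, with regenerations marked, form a homogeneous Markov chain under $\PP$. Put $V_k=1/|I_k|$.

\begin{lem}\label{lem:chain}
We have $\rho_k\le CV_k$ and $\sup_{k,\omega}\EE_\omega V_k<\infty$. Almost surely there are infinitely many regenerations. Under $\PP$ their intervals form a finite Markov chain. If $Y$ is a recurrent state of this chain, $I_0=Y$, and $N\ge1$ is the first step of regeneration on $Y$, then for some $\theta<1$
\begin{equation}\label{eq:geometric}
\EE[V_k;\,k<N]\le C\theta^k.
\end{equation}
\end{lem}

\begin{proof}
Suppose $r\mid k$ and $|\rho_k'|\le A\rho_k$. After $l\le r$ push-forwards the logarithmic derivative is at most $A\lambda^{-l}+A_0$, and this is at most $A/2$ for $l=r$. Splitting at most doubles it. So the bound $A$ persists at multiples of $r$, and $\rho_k\le e^{2A}V_k$ for all $k$.

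At most two $l$-cylinders meet $I_k$ without being contained in it. Hence, given $\cG_k$, the expected inverse length after $l$ push-forwards is
\begin{equation}\label{eq:growth}
\sum_U\frac{\int_U\rho_k}{|F^l(U\cap I_k)|}\le2e^A\lambda^{-l}V_k+\delta_l^{-1}.
\end{equation}
Splitting produces three intervals, each with ratio of mass to length at most $e^A/|I|$. It therefore multiplies the bound by at most $3e^A$, and
\begin{equation}\label{eq:drift}
\EE_\omega[V_{k+r}\mid\cG_k]\le\tfrac12V_k+B.
\end{equation}
With \eqref{eq:growth}, this bounds $\EE_\omega V_k$ for all $k$. It also shows that $V_{kr}\le4B$ infinitely often, since the right side of \eqref{eq:drift} is at most $\frac34V_k$ when $V_k>4B$.

If $V_k\le4B$, the right side of \eqref{eq:growth} for $l=r$ is at most $3B$. By Markov's inequality, $|I|\ge1/(6B)=4\delta$ with probability at least $\frac12$. So step $k+r$ is a regeneration with probability at least $\delta e^{-A}/4$. Thus there are infinitely many regenerations.

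Now start at a recurrent $Y$ and consider only reachable states. Let $Q$ be the annealed $r$-step kernel, killed on regeneration on $Y$. By the last paragraph and recurrence, there are $l_0\ge2$ and $\epsilon_0>0$ with $Q^{l_0}1\le1-\epsilon_0$ on $\{V\le4B\}$. Also $Q^{l_0}V\le V/4+2B$. Put $M=4B/\epsilon_0$. Then $Q^{l_0}(V+M)$ is at most $V/4+M-2B$ on $\{V\le4B\}$ and at most $3V/4+M$ elsewhere. Hence $Q^{l_0}(V+M)\le\theta_0(V+M)$ for some $\theta_0<1$. This proves \eqref{eq:geometric} for multiples of $r$, and \eqref{eq:growth} covers the other $k$.
\end{proof}

\subsection{Blocks and the stationary measure}

Start at a recurrent $Y$. The successive regenerations on $Y$ cut the history into \emph{blocks} $w_1,w_2,\dots$. Let $\tau_k$ be the duration of $w_k$ in clock time. Put $t_k=\tau_1+\dots+\tau_k$, $y_k=\xi_{t_k}$ and $\cF_k=\sigma(w_1,\dots,w_k)$. We write $\tau=\tau_1$. By \eqref{eq:R} and \eqref{eq:geometric}, $\btau=\EE\tau$ is finite. The construction gives the following facts.
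\begin{description}
\item[(B1)] Under $\PP$ the blocks are iid, and $\omega$ is the concatenation of their words. There are finitely many possible blocks of each duration.
\item[(B2)] For a.e.\ $\omega$, under $\PP_\omega$ and given $\cF_k$, the point $y_k$ is uniform on $Y$, and the subsequent evolution has law $\PP_{\sigma^{t_k}\omega}$.
\item[(B3)] $y_{k-1}=\psi_{w_k}(y_k)$, where the inverse branch $\psi_w:Y\to Y$ satisfies $|\psi_w'|\le\frac12$. In particular $y_k$ is a function of $w_{k+1},w_{k+2},\dots$.
\end{description}

The measure $\PP_\omega(x\in\cdot\,,\tau>j)$ is $m_Y$ minus the measures $\mu_w$ of the blocks of duration at most $j$ that are compatible with $\omega$. It depends only on $\omega_0,\dots,\omega_{j-1}$. Consequently
\begin{equation}\label{eq:product}
\PP\big((\sigma^j\omega,\xi_j)\in\cdot\,,\ \tau>j\big)=\bP\times f_j\,dm
\end{equation}
for a function $f_j\ge0$. Only finitely many blocks and branches are involved, so $f_j$ is bounded and piecewise continuous, with one-sided limits. Define the probability $\nu_Y=h_Y\,dm$ by $h_Y=\btau^{-1}\sum_{j\ge0}f_j$. For $v\ge0$ we then have
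\begin{equation}\label{eq:kac}
\EE\sum_{j<\tau}v(\sigma^j\omega,\xi_j)=\btau\int v\,d(\bP\times\nu_Y).
\end{equation}

\begin{lem}\label{lem:stationary}
The measure $\nu_Y$ is stationary. The series $\sum_jf_j$ converges in $L^\infty(\Lambda)$, so $h_Y$ is bounded and has one-sided limits on $\Lambda$. For $\bP\times m$-a.e.\ $(\omega,x)$ the orbit equidistributes to one of the measures $\nu_Y$. Every ergodic absolutely continuous stationary probability is one of them. In the intermittent case there is only one absolutely continuous stationary probability, and its density is bounded below.
\end{lem}

\begin{proof}
Stationarity follows from \eqref{eq:kac}, because $\xi_0$ and $\xi_\tau$ have the same law. Put
\begin{equation}\label{eq:vkl}
v_{k,l}=\EE[V_k;\,k<N,\ s_k\ge l].
\end{equation}
Then $v_{k,l}\le C\theta^k$, and $v_{k,l}\to0$ as $l\to\infty$. Visits to $\Lambda$ occur exactly at the times $s_k$. So $\sum_{j\ge l}f_j\le C\sum_kv_{k,l}$ a.e.\ on $\Lambda$, and this tends to $0$.

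By (B1) and (B3), the block sums of a continuous function form an ergodic stationary sequence under $\PP$. By \eqref{eq:kac}, $\bP\times m_Y$-a.e.\ orbit equidistributes to $\nu_Y$. A chain started on any interval eventually regenerates on a recurrent $Y$, and almost every orbit enters $\Lambda$. This proves the equidistribution claim. It follows that every absolutely continuous stationary probability is a convex combination of the $\nu_Y$, and equals one of them if it is ergodic.

In the intermittent case, an iterate of any one $T_i$ maps a subinterval of $Y$ onto $(0,1)$ with bounded derivative. Since $h_Y\ge1/(\btau\delta)$ on $Y$, stationarity gives $\inf h_Y>0$. By \eqref{eq:product}, $\bP\times\nu_Y$-a.e.\ orbit equidistributes to $\nu_Y$, and hence $\bP\times m$-a.e.\ orbit does. So all the $\nu_Y$ coincide.
\end{proof}

\section{Ancillary results on block sums}

From now on $Y$ is a recurrent interval with $\nu_Y=\nu$.

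If $\beta>1$ then $\phi\in L^1(\nu)$. Outside case (iv) this holds because $\alpha>1$ and $h$ is bounded near $x_0$. In case (iv), Lemma~\ref{lem:excursion} bounds the sum of $\phi$ up to the first return to $\Lambda$ by a multiple of $d^{-1/\beta}$ with integrable coefficient, and we use \eqref{eq:kac}. Put $\tphi=\phi-\int\phi\,d\nu$ if $\beta>1$, and $\tphi=\phi$ otherwise.

In the intermittent case $\nu$ does not depend on $u$. We may therefore take $u$ so small that $\tphi$ has constant sign on $(0,u)$. In the situation of \eqref{eq:special} we take $u=\frac14$.

Define $\bg=(g^\pol,g^\exc)$ to be $0$ off $\Lambda$, and for $x\in\Lambda$ put
\[
g^\pol(\omega,x)=\tphi(x),\qquad g^\exc(\omega,x)=\sum_{0<j<R_\omega(x)}\tphi(T_\omega^jx).
\]
Let $g=g^\pol+g^\exc$ and $|\bg|=|g^\pol|+|g^\exc|$. Write $\bg_j=\one_{j<\tau}\,\bg(\sigma^j\omega,\xi_j)$, and similarly for the components and for $g$. The sum over the first block satisfies
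\[
\Phi:=\sum_{j<\tau}\tphi(\xi_j)=\sum_jg_j,\qquad\sum_{j<\tau}|\tphi(\xi_j)|=\sum_j|\bg_j|.
\]
We regard $\xi_0,\dots,\xi_\tau$ and $\Phi$ as functions of the block $w=w_1$ and its endpoint $y=y_1$.

\subsection{Quenched upper bounds}

\begin{lem}\label{lem:upper}
There is a finite function $G$ on blocks such that
\begin{equation}\label{eq:regular}
\sum_{j<\tau}\big(|\tphi(\xi_j)|+|\partial_y\tphi(\xi_j)|\big)\le G(w)\qquad\text{for all }y\in Y.
\end{equation}
There is a random variable $K(\omega)$ with all moments finite such that, for all $t>0$,
\begin{equation}\label{eq:tails}
\PP_\omega(G>t)\le K(\omega)t^{-\beta},\qquad\PP_\omega(\tau\ge t)\le K(\omega)t^{-\kappa}.
\end{equation}
Moreover
\begin{equation}\label{eq:remainder}
\lim_{l\to\infty}\ \sup_{t>0}\ t^\beta\,\PP\Big(\sum_{j\ge l}|\bg_j|>t\Big)=0.
\end{equation}
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:space}
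|\partial_y\xi_j|\le C\,d(\xi_j),\qquad j<\tau,\ y\in Y.
\end{equation}
If $\xi_j\in\Lambda$, the map $y\mapsto\xi_j$ is an inverse branch of an iterated return map. It extends to $\widehat Y$, has bounded distortion, and takes values in a $1$-cylinder, which misses $\Sigma$. Since $\widehat Y$ extends a distance $\delta$ beyond each end of $Y$, \eqref{eq:space} follows. If $\xi_j<u$, then $d(\xi_j)=\xi_j$. As $xT_i'(x)\ge T_i(x)$ on $(0,u)$, the ratio $|\partial_y\xi_j|/\xi_j$ increases with $j$ until the next visit to $\Lambda$, where it is at most $1/u$.

Let $\bphi(x)=x\phi(x)$ in the intermittent case with $\Delta=0$, and $\bphi=\phi$ otherwise. In all cases $|\tphi|\le C\bphi$ and $|\tphi'|+|\bphi'|\le C\bphi/d$. By \eqref{eq:space}, the functions $\log\bphi(\xi_j)$ are uniformly Lipschitz in $y$. So \eqref{eq:regular} holds with $G=C\inf_y\sum_{j<\tau}\bphi(\xi_j)$.

After enlarging $K_0$ we have
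\begin{equation}\label{eq:envelope}
|\bg(\omega,x)|\le C\sum_{j<R_\omega(x)}\bphi(T_\omega^jx)\le K_0(\omega)\,d(x)^{-1/\beta},\qquad x\in\Lambda.
\end{equation}
Indeed, the term $j=0$ is at most $d^{-1/\alpha}$. By Lemma~\ref{lem:excursion}, the other terms contribute the power $d^{-1/\alpha-\gamma}$ if $x_0=0$, the power $d^{-\gamma/2}$ if $\Delta=0$, and the power $d^{-\gamma}$ otherwise.

Let $\Gamma_k=\one_{k<N}K_0(\sigma^{s_k}\omega)d(\xi_{s_k})^{-1/\beta}$. Then $G\le C\sum_k\Gamma_k$. Since $\rho_k\le CV_k$,
\[
\PP_\omega(\Gamma_k>t)\le Ct^{-\beta}U_k(\omega),\qquad U_k(\omega)=\EE_\omega[\one_{k<N}V_kK_0(\sigma^{s_k}\omega)^\beta].
\]
For $q\ge1$, H\"older's inequality gives
\[
U_k^q\le(\EE_\omega V_k)^{q-1}\,\EE_\omega[\one_{k<N}V_kK_0(\sigma^{s_k}\omega)^{\beta q}].
\]
Average over $\omega$. As $\sigma^{s_k}\omega$ is independent of $\cG_k$, Lemma~\ref{lem:chain} yields $\bE U_k^q\le C_q\theta^k$. If $G>t$, then $\Gamma_k>ct/(k+1)^2$ for some $k$. Thus $K=C\sum_k(k+1)^{2\beta}U_k$ has all moments and gives the first bound in \eqref{eq:tails}. The second follows in the same way from \eqref{eq:R}, after enlarging $K$.

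The same independence gives, with $v_{k,l}$ as in \eqref{eq:vkl},
\begin{equation}\label{eq:gamma}
\PP(\Gamma_k\one_{s_k\ge l}>t)\le Cv_{k,l}\,t^{-\beta}.
\end{equation}
So the supremum in \eqref{eq:remainder} is at most $C\sum_k(k+1)^{2\beta}v_{k,l}$, which tends to $0$.
\end{proof}

\subsection{Annealed tails}

Let $\ba=(a^\pol,a^\exc)$ and
\[
\ba_k(z,\omega)=(a_k^\pol,a_k^\exc)=\ba(T_\omega^kz)\,|(T_\omega^k)'(z)|^{-1/\beta}.
\]
The weights are supported in $\Lambda$, and each visit to $\Lambda$ multiplies the derivative by at least $\lambda$. Hence $\sum_k|\ba_k|$ is uniformly bounded.

\begin{lem}\label{lem:local}
Let $H$ be bounded and continuous on $(\bR^2)^{l+1}$, and zero whenever its first argument lies in a fixed neighborhood of $0$. For every $j$,
\[
\lim_{t\to\infty}t^\beta\,\EE H\Big(\frac{\bg_j}t,\dots,\frac{\bg_{j+l}}t\Big)
=\sum_{z:\,\ba(z)\ne0}f_j(z)\,\bE\int_0^\infty H\Big(\frac{\ba_0}{s^{1/\beta}},\dots,\frac{\ba_l}{s^{1/\beta}}\Big)ds.
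\]
\end{lem}

\begin{proof}
For $z=x^\pm$ write $z[s]=x\pm s$. For a.e.\ $\omega$ and every side $z$,
\[
s^{1/\beta}\bg(\omega,z[s])\to\ba(z)\qquad\text{as }s\to0.
\]
This is clear for $g^\pol$. The function $g^\exc$ is unbounded only at $\frac12^+$, and $\frac12+s$ is mapped to $2s$. There we apply Lemma~\ref{lem:excursion}, using $\tphi(x)=\tphi(0)+O(x)$ if $x_0>0$ and $\tphi(x)=x^{-1/\alpha}+O(1)$ if $x_0=0$. This gives the values in the table. Differentiating $T_\omega^k$ at $z$, we get $s^{1/\beta}\bg(\sigma^k\omega,T_\omega^kz[s])\to\ba_k(z,\omega)$.

By (B1), $G$ is bounded on $\{\tau\le j+l\}$. So for large $t$ the integrand on the left can be nonzero only if $\tau>j+l$, and we may drop the indicators in $\bg_{j+1},\dots,\bg_{j+l}$. By \eqref{eq:product}, the expectation then equals
\[
\bE\int f_j(x)\,H\big(\bg(\omega,x)/t,\dots,\bg(\sigma^l\omega,T_\omega^lx)/t\big)\,dx.
\]
Substitute $x=z[st^{-\beta}]$, where $z$ is a side of the nearest point of $\Sigma$. By \eqref{eq:envelope} the integrand vanishes for $s>CK_0(\omega)^\beta$. Dominated convergence completes the proof.
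\end{proof}

\begin{prop}\label{prop:tail}
For every bounded Lipschitz $f$ vanishing near $0$,
\[
\lim_{t\to\infty}t^\beta\,\EE f(\Phi/t)=\btau\int f\,d\Pi.
\]
In particular $C_\pm\ge0$. If $\beta=1$, then also $\EE\min(\Phi,n)=\btau(c_n/n+D)+o(1)$.
\end{prop}

\begin{proof}
Let $H$ be continuous on $\bR^2$, with $|H(b,b')|\le C\min(|b|,1)\one_{|b|+|b'|>c}$. We claim that
\begin{multline}\label{eq:H}
\lim_{l\to\infty}\lim_{t\to\infty}t^\beta\,\EE\sum_{j<l}H\Big(\frac{g_j}t,\frac1t\sum_{j<i<l}g_i\Big)\\
=\btau\sum_{z:\,a(z)\neq0}h(z)\,\bE\int_0^\infty H\Big(\frac{a(z)}{s^{1/\beta}},\frac{W_z}{s^{1/\beta}}\Big)ds.
\end{multline}
Multiply the $j$-th term by a continuous cutoff, equal to $0$ for $|\bg_j|\le\epsilon t$ and to $1$ for $|\bg_j|\ge2\epsilon t$. This changes its contribution by at most $C\epsilon t^\beta\PP(G>ct)\le C\epsilon$. Apply Lemma~\ref{lem:local} and let $\epsilon\to0$. The resulting integrands are uniformly bounded, and vanish for $s$ beyond a constant. Since $\sum_jf_j(z)=\btau h(z)$, dominated convergence as $l\to\infty$ gives \eqref{eq:H}.

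Take $H(b,b')=f(b+b')-f(b')$. The sum in \eqref{eq:H} telescopes to $f(\Phi^l/t)$, where $\Phi^l=\sum_{j<l}g_j$. For each $\epsilon>0$,
\[
\EE|f(\Phi/t)-f(\Phi^l/t)|\le C\epsilon\,\PP(G>ct)+C\,\PP(|\Phi-\Phi^l|>\epsilon t).
\]
By \eqref{eq:tails} and \eqref{eq:remainder} we may replace $\Phi^l$ by $\Phi$. The first assertion now follows from
\[
\int_0^\infty f(bs^{-1/\beta})\,ds=\int_0^\infty\big(b_+^\beta f(x)+b_-^\beta f(-x)\big)\beta x^{-\beta-1}dx.
\]

Let $\beta=1$, so that $g\ge0$. Put $\Theta=\sum_j\chi_1(g_j/t)-\chi_1(\Phi/t)$, and define $\Theta^l$ in the same way using only $j<l$. Then $\Theta^l$ is the sum in \eqref{eq:H} for $H(b,b')=\chi_1(b)+\chi_1(b')-\chi_1(b+b')$. Since $\int_0^M\chi_1(b/s)\,ds=b+b\log(M/b)$ for $0<b\le M$, the right side of \eqref{eq:H} is $-\btau D$. Both $\Theta$ and $\Theta^l$ vanish when $\Phi\le t$, and
\[
0\le\Theta-\Theta^l\le\one_{G>t}\sum_k(\Gamma_k\one_{s_k\ge l}/t)^{1/2}.
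\]
If $P(\Gamma>s)\le v/s$ for all $s$, then $E[\Gamma^{1/2};\mathcal A]\le2\sqrt{vP(\mathcal A)}$ for any event $\mathcal A$. Thus \eqref{eq:gamma} gives $t\,\EE(\Theta-\Theta^l)\le C\sum_kv_{k,l}^{1/2}$, which tends to $0$ with $l$. Hence $t\,\EE\Theta\to-\btau D$. By \eqref{eq:kac} this means
\[
\EE\min(\Phi,n)=\btau\int\min(g,n)\,d(\bP\times\nu)+\btau D+o(1).
\]
The integral equals $c_n/n$ in the expanding case and in case (iv). In the remaining case $g^\exc$ has the same finite integral as $\phi\one_{[0,u)}$, by \eqref{eq:kac}. The difference $\min(g,n)-\min(g^\pol,n)$ tends to $g^\exc$ and is dominated by it. So the integral is $c_n/n+o(1)$.
\end{proof}

\subsection{The shape of a large block}

The topology of convergence will be decided by two conditions.
\begin{description}
\item[$({\rm C}_{J_1})$] $a^\exc=0$ and $x_0$ is non-returning.
\item[$({\rm C}_{M_1})$] There are no $z$, $\omega$ and $k\ge0$ with $a^\pol(z)>0$ and $a^\exc(T_\omega^kz)<0$.
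\end{description}
Let $S_j=\sum_{i<j}\tphi(\xi_i)$. For $\cT\in\{J_1,M_1\}$ define the block functions
\[
O_\cT=\max_{0\le i\le j\le k\le\tau}w_\cT(S_i,S_j,S_k),
\]
\[
Q_{J_1}=\sum_{j<\tau}|\tphi(\xi_j)|-\max_{j<\tau}|\tphi(\xi_j)|,\qquad
Q_{M_1}=\min\Big(\sum_{j<\tau}\tphi(\xi_j)_+,\sum_{j<\tau}\tphi(\xi_j)_-\Big).
\]
By \eqref{eq:regular}, each is bounded by $G$ and is $2G$-Lipschitz in $y$.

\begin{lem}\label{lem:shape}
If $({\rm C}_\cT)$ holds, then $t^\beta\PP(Q_\cT>t)\to0$ as $t\to\infty$. If it fails, then $\liminf_{t\to\infty}t^\beta\PP(O_\cT>t)>0$.
\end{lem}

\begin{proof}
By \eqref{eq:remainder}, for the first assertion we may fix $l$ and work on the event $\sum_{j\ge l}|\bg_j|\le t/2$.

Recall that $\tphi$ has constant sign during an excursion. So if $Q_{M_1}>t$, two of the numbers $g_j^\pol,g_j^\exc$, $j<l$, have opposite signs and modulus above $t/(4l)$. In the sequence $a_0^\pol,a_0^\exc,a_1^\pol,\dots$, the pole terms are nonnegative. Everything after a nonzero excursion term vanishes, since $\frac12^+$ is mapped to the fixed side $0^+$. Under $({\rm C}_{M_1})$ this sequence therefore has no terms of opposite signs. Lemma~\ref{lem:local}, applied at the first of the two indices, shows that the event has probability $o(t^{-\beta})$.

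If $Q_{J_1}>t$, then either some $|g_j^\exc|$, or two of the $|g_j^\pol|$, with $j<l$, exceed $t/(4l)$. Under $({\rm C}_{J_1})$, Lemma~\ref{lem:local} again gives probability $o(t^{-\beta})$. Here we use that $f_j(z)=0$ whenever $h(z)=0$.

For the converse, note that $h(z)>0$ implies $f_j(z)>0$ for some $j$, and that each finite word has positive probability. So in each of the following cases Lemma~\ref{lem:local} gives, for suitable fixed indices, an event of probability at least $ct^{-\beta}$.

If $({\rm C}_{M_1})$ fails, take $\{g_j^\pol>t,\ g_i^\exc<-t\}$ with $i\ge j$. Between time $j$ and the end of the excursion, the maximum of $S$ exceeds both end values by $t$. Hence $O_{M_1}>t$.

If $a^\exc=0$ and $x_0$ is not non-returning, take $\{g_j^\pol>t,\ g_i^\pol>t\}$ with $i>j$. One of $S_i,S_{i+1}$ is more than $t/2$ from $S_{j+1}$, so $O_{J_1}>t/2$.

If $a^\exc\ne0$, take $\{|g_j^\exc|>t\}$ and discard the part where $d(\xi_j)<t^{-\beta}/\log t$, which has probability $o(t^{-\beta})$. During the excursion $S$ is monotone. Its steps are bounded if $x_0>0$. If $x_0=0$ they are $O((t^\beta\log t)^{1/\alpha})=o(t)$, as $\beta<\alpha$. Hence $O_{J_1}>t/3$.
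\end{proof}

\section{Point process results}

We now pass from annealed tails to quenched limits. Write $G_k=G(w_k)$, $\Phi_k=\Phi(w_k,y_k)$ and $K_k=K(\sigma^{t_{k-1}}\omega)$.

\subsection{Concentration of conditional means}

The next lemma is the reason that the centering can be deterministic.

\begin{lem}\label{lem:concentration}
Suppose $|H_n(w,y)|\le C\min(1,G(w)/b_n)$. For every $\ell>0$, $\PP$-almost surely,
\[
\max_{l\le\ell n}\Big|\sum_{k\le l}\big(\EE_\omega[H_n(w_k,y_k)\mid\cF_{k-1}]-\EE H_n(w_1,y_1)\big)\Big|\to0.
\]
\end{lem}

\begin{proof}
For $M=1,2,4,\dots$ put $u_{n,M}(\omega)=\EE_\omega[H_n(w_1,y_1);\,M\le\tau<2M]$. By (B2), the conditional expectation in the statement is $\sum_Mu_{n,M}(\sigma^{t_{k-1}}\omega)$.

Since $\beta<2$ and $\kappa>1$, there is $\eta>\frac12$ with $\eta\beta<1$ and $\eta':=\kappa(1-\eta)>\frac12$. Interpolating between the two bounds in \eqref{eq:tails} gives
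\[
|u_{n,M}|\le C\int_0^1\PP_\omega(G>sb_n,\ \tau\ge M)\,ds\le CK\int_0^1(ns^\beta)^{-\eta}M^{-\eta'}ds\le CKn^{-\eta}M^{-\eta'}.
\]

The function $u_{n,M}$ depends only on the first $2M$ symbols. By (B1), $u_{n,M}(\sigma^{t_{k-1}}\omega)$ is a fixed function of $w_k,\dots,w_{k+2M-1}$. Thus, under $\PP$, the terms in each residue class modulo $2M$ are iid. Apply the Doob and Marcinkiewicz--Zygmund inequalities to each class. For $q\ge2$ and $M\le n$ we obtain
\[
\Big\|\max_{l\le\ell n}\Big|\sum_{k\le l}\big(u_{n,M}(\sigma^{t_{k-1}}\omega)-\bE u_{n,M}\big)\Big|\Big\|_{L^q(\PP)}\le C_q\sqrt{nM}\,\|u_{n,M}\|_q.
\]
For $M>n$ the same bound follows from the triangle inequality. Summing over $M$, the maximum in the statement has $L^q$ norm at most $C_qn^{1/2-\eta}$. Take $q$ large and use the Borel--Cantelli lemma.
\end{proof}

Given $\ell$, let $\zeta=\zeta_n$ be the first $k$ such that
\[
K_k>n^{1/4}\quad\text{or}\quad K_1+\dots+K_k>2\ell n\,\bE K.
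\]
For fixed $\omega$, the event $\{k<\zeta\}$ belongs to $\cF_{k-1}$. Under $\PP$ the sequence $(K_k)$ is stationary and ergodic, with all moments finite. So almost surely $\zeta_n>\ell n$ for all large $n$. By (B2) and \eqref{eq:tails},
\begin{equation}\label{eq:conditional}
\PP_\omega(G_k>sb_n\mid\cF_{k-1})\le K_ks^{-\beta}/n.
\end{equation}
We will use without comment that a $\PP$-almost sure statement holds $\PP_\omega$-almost surely for a.e.\ $\omega$.

\subsection{The Poisson limit}

Call a sequence of functions $H_n(w,y)\in[0,1]$ \emph{admissible} if, for some $\epsilon,C>0$, the function $H_n(w,\cdot)$ is $(CG(w)/b_n)$-Lipschitz and vanishes when $G(w)\le\epsilon b_n$.

\begin{lem}\label{lem:poisson}
Let $0=\ell_0<\dots<\ell_I=\ell$, and let $(H_n^1),\dots,(H_n^I)$ be admissible. Put $H_{n,k}=H_n^i(w_k,y_k)$ for $\ell_{i-1}n<k\le\ell_in$. Then for a.e.\ $\omega$,
\[
\EE_\omega\prod_{k\le\ell n}(1-H_{n,k})-\exp\Big(-\sum_{k\le\ell n}\EE H_{n,k}\Big)\to0.
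\]
\end{lem}

\begin{proof}
Let $\widehat H_k=H_{n,k}\one_{k<\zeta}$ and $\pi_k=\EE_\omega[\widehat H_k\mid\cF_{k-1}]$. By \eqref{eq:conditional}, $\pi_k\le Cn^{-3/4}$ and $\sum_k\pi_k\le C$. The products $Z_k=\prod_{j\le k}(1-\widehat H_j)e^{\pi_j}$ are therefore bounded, and
\[
Z_k-Z_{k-1}=Z_{k-1}e^{\pi_k}(\pi_k-\widehat H_k)+O(n^{-3/2}).
\]

Condition on $\cF_{k-1}$. The factor $\pi_k-\widehat H_k$ has mean $0$ and mean modulus at most $2\pi_k$. By (B3), $Z_{k-1}$ is a function of $y_{k-1}$ whose oscillation on $Y$ is at most
\[
C\sum_{j<k}\min(1,2^{j-k}G_j/b_n)\,\one_{G_j>\epsilon b_n,\ j<\zeta}.
\]
Use $\min(1,x)\le x^{\beta/2}$ and \eqref{eq:conditional}. The expectation of this bound is at most $C\sum_{j<k}2^{(j-k)\beta/2}n^{-3/4}\le Cn^{-3/4}$. It follows that $|\EE_\omega(Z_k-Z_{k-1})|\le Cn^{-3/2}$, and so $\EE_\omega Z_{\lfloor\ell n\rfloor}\to1$.

Almost surely $\zeta>\ell n$ for large $n$, and $\sum_k\pi_k-\sum_k\EE H_{n,k}\to0$ by Lemma~\ref{lem:concentration}. The sums $\sum_k\EE H_{n,k}$ are bounded. The result follows by bounded convergence.
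\end{proof}

\section{Stable laws and functional limit laws}

Put $e_n=c_n/n$ if $\beta=1$, and $e_n=0$ otherwise. By Proposition~\ref{prop:tail} and \eqref{eq:tails}, $e_n=O(\log n)$. Note that
\[
X_n^\omega(t)=b_n^{-1}S_{\lfloor nt\rfloor}-te_n+O(1/b_n).
\]

\subsection{From blocks to orbits}

\begin{prop}\label{prop:blocks}
For a.e.\ $\omega$, under $\PP_\omega$, the process $b_n^{-1}\sum_{k\le nt}\Phi_k-\btau te_n$ converges in $J_1$ to $L(\btau t)$.
\end{prop}

\begin{proof}
We apply Proposition~\ref{prop:criterion} with $Z_{n,k}=\Phi_k/b_n$, $\Pi'=\btau\Pi$ and $\mu_n(\epsilon)=\EE\chi_\epsilon(\Phi/b_n)$. Condition (b) is contained in Proposition~\ref{prop:tail}.

For (a), use Lemma~\ref{lem:poisson} with rational $\ell_i$ and $H_n^i=1-\exp(-f^i(\Phi/b_n))$. Here the functions $f^i\ge0$ are piecewise linear with rational data, zero near $0$ and constant near $\pm\infty$. With Proposition~\ref{prop:tail}, this gives convergence of the Laplace functionals on a countable convergence-determining family, for a.e.\ $\omega$.

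For (c), put $\eta_k=\chi_\epsilon(\Phi_k/b_n)\one_{k<\zeta}$. By Lemma~\ref{lem:concentration} it suffices to bound the partial sums of
\[
\eta_k-\EE_\omega[\eta_k\mid\cF_{k-1}]=\sum_{i\ge0}D_{k,i},\qquad D_{k,i}=\EE_\omega[\eta_k\mid\cF_{k+i}]-\EE_\omega[\eta_k\mid\cF_{k+i-1}].
\]
By (B3) and \eqref{eq:regular}, $|D_{k,i}|\le2\min(\epsilon,2^{-i}G_k/b_n)\one_{k<\zeta}$. Integrating \eqref{eq:conditional} gives
\[
\sum_{k\le\ell n}\EE_\omega D_{k,i}^2\le C\epsilon^{2-\beta}2^{-i\beta}\,\EE_\omega\sum_{k<\zeta}\frac{K_k}n\le C\epsilon^{2-\beta}2^{-i\beta}.
\]
For each $i$, the sequence $(D_{k,i})_k$ consists of martingale differences. Doob's inequality and summation over $i$ bound the $L^2(\PP_\omega)$ norm of the maximal partial sum by $C\epsilon^{1-\beta/2}$. This proves (c).

It remains to adjust the centering. By Proposition~\ref{prop:tail} and \eqref{eq:tails}, $n\mu_n(1)\to\btau\int\chi_1\,d\Pi$ if $\beta<1$. If $\beta>1$, then $\EE\Phi=0$ by \eqref{eq:kac}, so $n\mu_n(1)\to\btau\int(\chi_1(x)-x)\,\Pi(dx)$. If $\beta=1$, then $n\mu_n(1)-\btau e_n\to\btau D$. These are the three cases of Definition~\ref{def:limit}.
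\end{proof}

\begin{prop}\label{prop:main}
There is $c>0$ such that, for a.e.\ $\omega$, the following hold under $\mu=m_Y$, for $\cT\in\{J_1,M_1\}$.
\begin{enumerate}[(A)]
\item For finitely many convergent sequences of times $r_{i,n}\to r_i>0$, we have $(X_n^\omega(r_{i,n}))_i\dto(L(r_i))_i$.
\item If $({\rm C}_\cT)$ holds, then $X_n^\omega\dto L$ in $\cT$.
\item If $({\rm C}_\cT)$ fails, then $\liminf_n\mu(\osc_\cT(X_n^\omega;\eta,\ell)>c')\ge c$ for all $\eta>0$, $\ell>1$ and $c'<1$.
\end{enumerate}
\end{prop}

\begin{proof}
Under $\PP_\omega$ the point $x$ has law $m_Y$. Let $k(s)=\max\{k:t_k\le s\}$. Under $\PP$ the durations are iid with a finite moment of order greater than $1$. The Marcinkiewicz--Zygmund strong law gives, almost surely and for every $\ell$,
\begin{equation}\label{eq:clock}
\sup_{t\le\ell}\Big|\frac{\btau k(nt)}n-t\Big|+\max_{k\le\ell n+1}\frac{\tau_k}n=o\Big(\frac1{\log n}\Big).
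\end{equation}
By Proposition~\ref{prop:blocks} and continuity of composition,
\[
\widetilde X_n(t):=b_n^{-1}\sum_{k\le k(nt)}\Phi_k-te_n\dto L(t)\quad\text{in }J_1.
\]

Lemma~\ref{lem:poisson}, applied to $\one_{G>\epsilon b_n}$, gives for rational $\epsilon$ and $\ell'<\ell''$
\[
\limsup_n\PP_\omega\Big(\max_{\ell'n<k\le\ell''n}G_k>\epsilon b_n\Big)\le C(\ell''-\ell')\epsilon^{-\beta}.
\]
With \eqref{eq:clock}, this shows that the block containing a deterministic time $nt+o(n)$ has $G=o(b_n)$ in probability. This proves (A).

Suppose $({\rm C}_\cT)$ holds, and write $Q_{\cT,k}=Q_\cT(w_k,y_k)$. Apply Lemma~\ref{lem:poisson} to Lipschitz cutoffs of $Q_\cT/b_n$. By Lemma~\ref{lem:shape}, $\max_{k\le\ell n}Q_{\cT,k}=o(b_n)$ in probability.

We compare $X_n^\omega$ and $\widetilde X_n$ on $[0,\ell]$. The block with $t_{k-1}<\ell n\le t_k$ is negligible, as shown above. In each earlier block we change the increments of $S$ while keeping their total. For $J_1$, we put the whole total at the time of the largest increment. For $M_1$, we delete the increments of the sign with the smaller sum and scale down the others. Either change moves $S$ by at most $2Q_{\cT,k}$.

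Leave aside the drift $-te_n$ for the moment. In the $J_1$ case, a piecewise linear time change carries the single jump of each block to $t_k/n$. In the $M_1$ case, the two paths are monotone on each block and have the same end values, so their completed graphs can be parametrized with equal spatial components. In both cases time is displaced by at most $\max_k\tau_k/n$. Restoring the drift, the $\cT$-distance on $[0,\ell]$ is at most
\[
C\max_{k\le\ell n}Q_{\cT,k}/b_n+C(1+e_n)\max_{k\le\ell n+1}\tau_k/n+o(1),
\]
where the last term is small in probability. This proves (B).

Suppose $({\rm C}_\cT)$ fails. Apply Lemma~\ref{lem:poisson} to a Lipschitz cutoff of $O_\cT/b_n$. By Lemma~\ref{lem:shape}, with probability asymptotically at least $c$, some block with $k\le n/\btau$ has $O_\cT>b_n$. By \eqref{eq:clock} it ends before time $\ell n$, its duration is $o(n)$, and the drift across it is $o(1)$. This proves (C).
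\end{proof}

Let $\mathcal B_\omega$ be the set of $x$ whose orbit under $\omega$ equidistributes to $\nu$. Lemma~\ref{lem:initial} in the Appendix extends (A)--(C) to all absolutely continuous probabilities carried by $\mathcal B_\omega$. By \eqref{eq:necessary}, property (C) rules out convergence in $\cT$.

\subsection{Uniformly expanding maps: proof of Theorem~\ref{thm:expanding}}

By ergodicity $\nu(\mathcal B_\omega)=1$ for a.e.\ $\omega$. If $\nu$ is unique, then $m(\mathcal B_\omega)=1$ by Lemma~\ref{lem:stationary}. Since $a^\exc=0$, condition $({\rm C}_{M_1})$ holds, and $({\rm C}_{J_1})$ says that $x_0$ is non-returning. This proves the assertions about convergence.

Clearly $C_-=0$, and $C_+>0$ if $h$ is positive on a side of $x_0$. We check this positivity by adapting the classical argument for one map \cite[Chapter 8]{BG}. Stationarity gives
\begin{equation}\label{eq:sides}
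h(T_iz)\ge p_ih(z)/|T_i'(z)|\quad\text{for every side }z.
\end{equation}
Let $\mathcal O$ be the open set of points of $(0,1)$ on both sides of which $h$ is positive. Then $\nu(\mathcal O)=1$ and $\operatorname{supp}\nu=\overline{\mathcal O}$. Let $\mathcal P$ be the finite set of partition endpoints of all the maps. By \eqref{eq:sides}, $T_i(\mathcal O\setminus\mathcal P)\subset\mathcal O$.

Choose $\epsilon>0$ smaller than the length of some component of $\mathcal O$, and smaller than the length of every component of $\mathcal O\setminus\mathcal P$ with an endpoint in $\mathcal P$. Let $\mathcal O'$ be the union of the components of $\mathcal O$ of length at least $\epsilon$. Each component of $\mathcal O'\setminus\mathcal P$ has length at least $\epsilon$, so its image under any $T_i$ lies in $\mathcal O'$. Ergodicity gives $\nu(\mathcal O')=1$. Hence $\mathcal O=\mathcal O'$ is a finite union of intervals.

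Consider the finitely many sides $z$ that point into $\mathcal O$ and have $h(z)=0$. Let $U_s$ be the union of their one-sided neighborhoods of length $s$. By \eqref{eq:sides}, $h$ vanishes at all preimages of these sides. So for small $s$ we have $\mathcal O\cap T_i^{-1}U_s\subset U_{s/\lambda}$, up to a finite set. Stationarity gives $\nu(U_s)\le\nu(U_{s/\lambda})$, which is impossible unless there are no such sides. Every point of $\overline{\mathcal O}$ therefore has a side on which $h$ is positive. \qed

\subsection{Intermittent maps: proof of Theorem~\ref{thm:intermittent}}

By Lemma~\ref{lem:stationary}, $m(\mathcal B_\omega)=1$ for a.e.\ $\omega$, so (a) follows from (A).

The maps preserve orientation and are right-continuous. Hence $x_0^-$ never reaches $\frac12^+$, and $x_0^+$ reaches it exactly when $x_0$ reaches $\frac12$. From the table, $({\rm C}_{M_1})$ fails exactly under \eqref{eq:exception}. This proves (b). Since $a^\exc=0$ only in case (i), we also obtain (c).

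In cases (i) and (ii), the side $x_0^-$ has $a=1$ and $W\ge0$, so it contributes a positive amount to $C_+$. The other contributions are nonnegative, since for each of them either $a=1$ or $W=0$. In cases (iii) and (iv), $C_++C_-=h(\frac12^+)|a(\frac12^+)|^\beta>0$. \qed

\section{The annealed case}

\begin{thm}
The conclusions of Theorems~\ref{thm:expanding} and~\ref{thm:intermittent}, including the criteria for $J_1$ and $M_1$ convergence, hold for the process $(\omega,x)\mapsto X_n^\omega(\cdot)(x)$ under $\bP\times\nu$.
\end{thm}

\begin{proof}
Neither the normalization nor the limit depends on $\omega$. Integrate (A) and (B), with $\mu=\nu$, using bounded convergence. Integrate (C) using Fatou's lemma.
\end{proof}

\section{Appendix}

Independence of the initial density is a familiar feature of limit theorems, going back to Eagleson \cite{Eag}. Here it follows from regeneration.

\begin{lem}\label{lem:initial}
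For a.e.\ $\omega$, properties (A)--(C) of Proposition~\ref{prop:main} hold under every probability $\mu\ll m$ with $\mu(\mathcal B_\omega)=1$.
\end{lem}

\begin{proof}
Take one constant $c$ for the finitely many recurrent $Y$ with $\nu_Y=\nu$. Call $\mu$ \emph{good for $\omega$} if (A)--(C) hold. Good measures are closed under countable convex combinations and under limits in total variation. For fixed $s$ and a.e.\ $x$,
\[
X_n^\omega(t)(x)=X_n^{\sigma^s\omega}\big((t-s/n)_+\big)(T_\omega^sx)+o(1)
\]
uniformly in $t$. So $\mu\ll m$ is good for $\omega$ whenever $(T_\omega^s)_*\mu$ is good for $\sigma^s\omega$.

For almost every $\omega$, the following three statements hold for $\omega$ and all its shifts. Proposition~\ref{prop:main} holds for each recurrent $Y$ with $\nu_Y=\nu$. For each recurrent $Y$, $m_Y$-a.e.\ orbit equidistributes to $\nu_Y$. For each interval $I\subset\Lambda$ with rational endpoints, the chain started on $I$ almost surely regenerates on a recurrent interval.

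Fix such an $\omega$ and such an $I$, and stop the chain at the first regeneration on a recurrent interval. This writes $m_I=\sum_w\mu_w$, where an iterate $T_\omega^{s(w)}$ pushes $\mu_w$ to a multiple of $m_{Y(w)}$. The measure $\mu_w$ is carried by $\mathcal B_\omega$ if $\nu_{Y(w)}=\nu$, and by its complement otherwise. Hence the normalized restriction of $m$ to $I\cap\mathcal B_\omega$ is good, whenever this set has positive measure.

Convex combinations of these measures are dense, in total variation, among the absolutely continuous probabilities carried by $\Lambda\cap\mathcal B_\omega$. So all of the latter are good. Finally, decompose a general $\mu$ according to the first entrance time to $\Lambda$, and apply this result to the shifts of $\omega$.
\end{proof}

\end{document}
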